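\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\essinf}{ess\,inf}

\title[The enclosure method without sign or jump conditions]{The enclosure method for variable order fractional diffusion equations without sign or jump conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikehata and Kian extracted from one boundary measurement the distance between a probe and the region where the order of a time-fractional diffusion equation differs from a constant $\alpha_0$. They assumed that the region is $C^2$ and that the deviation has one sign and satisfies a jump condition. We show that, with the same input and an arbitrarily short observation time, their formula holds as an upper limit for almost every position of the probe, without these assumptions. This covers every measurable order if $\alpha_0\ge 1/2$. For smaller $\alpha_0$ it covers every order that does not jump from below $\alpha_0$ up to $2\alpha_0$, in particular every continuous one. Counterexamples show that exceptional positions exist and that the upper limit need not be a limit.

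\noindent AMS: 35R30, 35R11
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$-boundary and outer unit normal $\nu$. Let $\alpha\in L^\infty(\Omega)$ satisfy $0<\essinf\alpha\le\esssup\alpha<1$. We study the problem
\begin{equation}\label{ibvp}
\begin{cases}
(\partial_t^{\alpha(x)}-\Delta)u=0 & \text{in }\Omega\times\,]0,\infty[,\\
u(\cdot,0)=0 & \text{in }\Omega,\\
u=g & \text{on }\partial\Omega\times\,]0,\infty[,
\end{cases}
\end{equation}
with the Caputo derivative
\[
\partial_t^{\alpha(x)}u(x,t)=\frac1{\Gamma(1-\alpha(x))}\int_0^t(t-s)^{-\alpha(x)}\partial_su(x,s)\,ds .
\]
We write $\alpha=\alpha_0+h$ with a known constant $\alpha_0\in\,]0,1[$, and assume throughout that the essential support $D$ of $h$ is a nonempty compact subset of $\Omega$. The essential support of $\max(\pm h,0)$ is denoted by $D_\pm$.

\medskip
\noindent{\bf Problem.} Locate $D$ from the flux $\partial_\nu u$ on $\partial\Omega$ produced by one input $g$, when nothing is known about the sign of $h$ or the regularity of $h$ and $D$.
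\medskip

Kian, Soccorsi and Yamamoto \cite{KSY} proved that infinitely many inputs determine $\alpha$. For one input, Ikehata and Kian \cite{IK} used the enclosure method of \cite{I} to compute the distance from $D$ to a probing ball or shell. In their theorem $D$ is the closure of an open set with $C^2$-boundary, the flux is observed for all $t>0$, and for one choice of sign
\begin{equation}\label{jump}
\pm h(x)\ge C\dist(x,\partial D)^\gamma\quad\text{a.e. in }D,
\end{equation}
with $C>0$ and $\gamma\ge0$. Later, Hong, Jin and Kian proved uniqueness from one input under monotonicity assumptions \cite{HJK1,HJK2}. In \cite{HJK3} they removed monotonicity for piecewise constant perturbations carried by balls or by certain polytopes, assuming $\esssup\alpha<2\essinf\alpha$. These single measurement results do not cover a general perturbation that changes sign, even a smooth one. The purpose of this article is to treat such perturbations with the input and the indicator function of \cite{IK}.

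\subsection{Statement of the main results}

We recall the two probes of \cite{IK}. Fix $\eta>0$, $0<R_1<R_2$ and an integer $m\ge0$. For a center $p\in\R^3$ write $r=|x-p|$ and set
\begin{align*}
K_\ext&=\{r\le\eta\},&\Psi_\ext&=(\eta^2-r^2)^m\chi_{K_\ext},\\
K_\inn&=\{R_1\le r\le R_2\},&\Psi_\inn&=(R_2^2-r^2)^m(r^2-R_1^2)^m\chi_{K_\inn}.
\end{align*}
We call $p$ \emph{admissible} if $\overline\Omega\subset\{r>\eta\}$ when $\star=\ext$, and if $\Omega\subset\{r<R_1\}$ when $\star=\inn$. For $\re\tau\ge1$ let $w^0_\star(\cdot,\tau)\in H^2(\R^3)$ solve
$(\Delta-\tau^{\alpha_0})w_\star^0+\tau^{\alpha_0-1}\Psi_\star=0$. The input is
\[
g(x,t)=\frac{e^t}{2\pi}\int_{-\infty}^\infty e^{its}(1+is)^{-5}w^0_\star(x,1+is)\,ds .
\]
We use \cite[Proposition 1.1]{IK}, which does not involve \eqref{jump}. It states that \eqref{ibvp} has a unique solution with $e^{-t}u\in W^{1,\infty}(\R_+;H^2(\Omega))$, and that its Laplace transform $\hat u$ satisfies, for $\tau>1$,
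\begin{equation}\label{laplace}
(\Delta-\tau^{\alpha(x)})\hat u=0\ \text{ in }\Omega,\qquad \hat u=\tau^{-5}w^0_\star\ \text{ on }\partial\Omega .
\end{equation}

Given an observation time $0<T_0\le\infty$, define
\[
I_\star(\tau)=\int_{\partial\Omega}\Big(\int_0^{T_0}e^{-\tau t}\partial_\nu u\,dt-\tau^{-5}\partial_\nu w^0_\star\Big)\tau^5w_\star^0\,dS,\qquad\tau>1 .
\]
For $T_0=\infty$ this is the indicator function of \cite{IK}. We shall use the following condition.

\medskip
\noindent{\bf (H)} For some $\beta\in\,]\alpha_0,2\alpha_0[$, the essential support of $\max(\alpha-\beta,0)$ does not meet $D_-$.
\medskip

Condition (H) holds in each of the following cases:
\begin{itemize}
\item $\alpha_0\ge\frac12$ and $\alpha$ is \emph{arbitrary}, or more generally $\esssup\alpha<2\alpha_0$;
\item $\alpha$ is continuous;
\item $h\ge0$ or $h\le0$, and in particular under \eqref{jump}.
\end{itemize}

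\begin{theorem}\label{main}
Let $0<T_0\le\infty$ and $\star\in\{\ext,\inn\}$.

{\rm(i)} Assume {\rm(H)}. Then, for almost every admissible $p$,
\begin{equation}\label{formula}
\limsup_{\tau\to\infty}\tau^{-\frac{\alpha_0}2}\log|I_\star(\tau)|=-2\dist(K_\star,D).
\end{equation}

{\rm(ii)} Without {\rm(H)}, the inequality $\le$ in \eqref{formula} holds for every admissible $p$. If moreover $\dist(K_\star,D_\pm)<\dist(K_\star,D_\mp)$, where the distance to the empty set is $\infty$, then $\pm I_\star(\tau)>0$ for large $\tau$ and \eqref{formula} holds as a limit.
\end{theorem}

By \eqref{formula}, $e^{\tau^{\alpha_0/2}T}I_\star(\tau)$ tends to zero if $T<2\dist(K_\star,D)$ and is unbounded if $T>2\dist(K_\star,D)$. Part (ii) already contains \cite[Theorem 1.1]{IK}, but it follows easily from the inequalities used there. The main assertion is (i), where both signs of $h$ may accumulate at every point of $\partial D$. Neither ``almost every'' nor the upper limit can be improved.

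\begin{theorem}\label{sharp}
Let $\alpha_0\in\,]0,1[$ and $T_0=\infty$.

{\rm(i)} Let $D\subset\Omega$ be a closed ball of radius $d>0$ whose center $p$ is admissible for $\star=\inn$. There is an order $\alpha$ satisfying {\rm(H)}, equal to $\alpha_0$ outside $D$ and taking in $D$ only two values, both different from $\alpha_0$, such that
\[
\lim_{\tau\to\infty}\tau^{-\frac{\alpha_0}2}\log|I_\inn(\tau)|=-2R_1<-2(R_1-d)=-2\dist(K_\inn,D).
\]

{\rm(ii)} There is $h\in C_0^\infty(\Omega)$ such that, for both probes and every admissible $p$, the function $I_\star(\tau)$ changes sign infinitely often as $\tau\to\infty$.
\end{theorem}

In (i) the formula mistakes the whole ball for its center.

The idea behind Theorem \ref{main}(i) is as follows. If \eqref{formula} fails on a set of centers of positive measure, differentiation in $p$ shows that the mean response to the multipoles of degree $\ell$ is exponentially small. A combination of two consecutive degrees cancels the term linear in $h$ and leaves a positive term of size $h^2$. This term dominates the multiple scattering at a lower frequency, which we reach by analytic continuation. Only the proof varies $p$; formula \eqref{formula} uses one measurement.

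Section 2 contains some reductions and the proof of Theorem \ref{main}(ii). In Section 3 we deduce Theorem \ref{main}(i) from two lemmas, which are proved in Section 4. Theorem \ref{sharp} is proved in Section 5, and Section 6 describes what is left open.

\section{Reduction to an elliptic problem}

Below, $C$ and $c$ are positive constants independent of the large parameters. Put
\[
k=\tau^{\alpha_0/2},\qquad \mu=\frac{2h}{\alpha_0},\qquad q=\tau^\alpha=k^{2+\mu},\qquad V=q-k^2,
\]
and $A=\esssup\alpha/\alpha_0\ge1$. The two probes are treated together by setting
\[
\begin{array}{llll}
\sigma=1,& v_p=e^{-kr}/r,& d=d(p)=\min_Dr&\text{if }\star=\ext,\\[2pt]
\sigma=-1,& v_p=\sinh(kr)/r,& d=d(p)=\max_Dr&\text{if }\star=\inn.
\end{array}
\]
For $k\ge1$ we have $ce^{-\sigma kr}\le v_p\le Cke^{-\sigma kr}$ in $\Omega$.

\subsection{The indicator function}

Let $R_k=(-\Delta+q)^{-1}$ with the Dirichlet condition on $\partial\Omega$. If $|\arg k|\le\vartheta'<\frac\pi{2A}$, then
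\[
\re\Big(e^{-iA\arg k}\int_\Omega(|\nabla\varphi|^2+q|\varphi|^2)\,dx\Big)\ge\cos(A\vartheta')\|\nabla\varphi\|_{L^2}^2 .
\]
So $R_k$ is holomorphic in this sector and uniformly bounded from $H^{-1}(\Omega)$ to $H_0^1(\Omega)$. In particular, for $f\in L^2(\Omega)$,
\begin{equation}\label{res}
\Big|\int_\Omega fR_kf\,dx\Big|\le C\iint\frac{f(x)\overline{f(y)}}{4\pi|x-y|}\,dx\,dy\le C\|f\|_{L^2}^2,
\end{equation}
since the double integral is the squared norm of $f$ in $\dot H^{-1}(\R^3)$. Define
\[
Q_k(f)=\int_DVf^2\,dx-\int_DVf\,R_k(Vf)\,dx,\qquad F_k(p)=Q_k(v_p).
\]
The solution of $\Delta w=qw$ with $w=v_p$ on $\partial\Omega$ is $w=v_p-R_k(Vv_p)$. Green's formula gives
\begin{equation}\label{green}
F_k(p)=\int_DVwv_p\,dx=\int_{\partial\Omega}(\partial_\nu w-\partial_\nu v_p)v_p\,dS .
\end{equation}

Since $\Psi_\star$ is radial, $w_\star^0=c_\star v_p$ in $\Omega$, where
\[
c_\ext=\frac{\tau^{\alpha_0-1}}k\int_0^\eta r\Psi_\ext\sinh(kr)\,dr,\qquad
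c_\inn=\frac{\tau^{\alpha_0-1}}k\int_{R_1}^{R_2}r\Psi_\inn e^{-kr}\,dr .
\]
Thus $k^{-1}\log c_\star$ tends to $\eta$ and to $-R_1$, respectively. From \eqref{laplace}, \eqref{green} and $\|u(\cdot,t)\|_{H^2}\le Ce^t$ we get
\[
I_\star(\tau)=c_\star^2F_k(p)+O(\tau^Ce^{-\tau T_0}),
\]
with no error term if $T_0=\infty$. As $k=o(\tau)$, the error is $O(e^{-Tk})$ for every $T$. Also $\dist(K_\ext,D)=d-\eta$ and $\dist(K_\inn,D)=R_1-d$. Hence \eqref{formula} is equivalent to
\begin{equation}\label{goal}
\limsup_{k\to\infty}k^{-1}\log|F_k(p)|=-2\sigma d(p).
\end{equation}

\subsection{Proof of Theorem \ref{main}(ii)}

For real $k$ we have $0\le R_k\le1/q$ as quadratic forms. This gives the inequalities of \cite[Lemma 3.1]{IK}:
\begin{equation}\label{mono}
k^2\int_D(1-k^{-\mu})v_p^2\,dx\le F_k(p)\le k^2\int_D(k^\mu-1)v_p^2\,dx .
\end{equation}
In particular $|F_k(p)|\le Ck^Ce^{-2\sigma kd}$, which is the inequality $\le$ in \eqref{goal}.

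Suppose that $D_+$ is strictly nearer to $K_\star$ than $D_-$. Then the contribution of $D_-$ to the left side of \eqref{mono} is $O(e^{-k(2\sigma d+c)})$. For every $\ep>0$ there is a set of positive measure on which $|r-d|<\ep$ and $\mu$ has a positive lower bound. So, for small $\ep$ and large $k$, we obtain $F_k(p)\ge c_\ep e^{-2k(\sigma d+\ep)}$. If $D_-$ is nearer, we use the right side of \eqref{mono} in the same way. These estimates are locally uniform in $p$. \qed

\subsection{Removal of the large values of $\alpha$}

\begin{lemma}\label{trunc}
It suffices to prove Theorem \ref{main}{\rm(i)} when $A<2$.
\end{lemma}

\begin{proof}
Let $Z$ be the essential support of $\max(\alpha-\beta,0)$, which we may assume nonempty. The order $\tilde\alpha=\min(\alpha,\beta)$ has the same set $D$, and $\esssup\tilde\alpha<2\alpha_0$. We mark the corresponding quantities with a tilde.

The Lipschitz function $d$ is differentiable at almost every $p$. For such $p$ there is only one $x_0\in D$ with $|x_0-p|=d$, because $\nabla d(p)=(p-x_0)/d$. If $x_0\in Z$, then $x_0\notin D_-$, and Theorem \ref{main}(ii) applies.

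Otherwise, choose $\delta>0$ so small that $U=\{\dist(\cdot,Z)\le\delta\}$ lies in $\Omega\setminus D_-$ and $\sigma r>\sigma d$ on $U$. Then $q\ge k^2$ on $U$, and the $L^2(U)$ norms of $w$ and $\tilde w$ are at most $Ck^Ce^{-\sigma kd}$. Let $\zeta=\max(e^{k(\delta-\dist(\cdot,Z))/2}-1,0)$. Testing $\Delta w=qw$ with $\zeta^2w$ gives
\[
k^2\int_U\zeta^2w^2\le\int_U|\nabla\zeta|^2w^2\le\frac{k^2}2\int_U(\zeta^2+1)w^2 .
\]
Thus $\|w\|_{L^2(Z)}\le Ck^Ce^{-k(\sigma d+\delta/2)}$, and by Green's formula
\[
F_k(p)-\tilde F_k(p)=\int_Z(q-\tilde q)w\tilde w\,dx=O\big(k^Ce^{-k(2\sigma d+\delta/2)}\big).
\]
So \eqref{goal} for $\tilde\alpha$ implies \eqref{goal} for $\alpha$.
\end{proof}

\section{Proof of Theorem \ref{main}(i)}

From now until the end of Section 4 we assume $A<2$, and fix numbers $a,\lambda,\vartheta,\vartheta'$ with
\begin{equation}\label{param}
A<a<2,\qquad 1-\frac1a<\lambda<\frac12,\qquad \frac\pi4<\vartheta=\frac\pi{2a}<\vartheta'<\frac\pi{2A}.
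\end{equation}
We suppose that \eqref{goal} fails on a set of positive measure and derive a contradiction.

\subsection{Smallness for complex centers}

We need a standard consequence of the two constants theorem \cite{Ra}.

\begin{lemma}\label{small}
There is $\theta_0>0$ with the following property. Let $f$ be holomorphic with $|f|\le1$ in the polydisc of radius $2$ in $\mathbb C^3$. If $|f|\le\ep\le1$ on a subset of $[-1,1]^3$ of measure at least $4$, then $|f|\le\ep^{\theta_0}$ on the closed unit polydisc.
\end{lemma}

\begin{proof}
Let $S\subset[-1,1]$ be compact. In the disc $|z|<2$, the Green potential of Lebesgue measure on $S$ is at most $C$ everywhere and at least $c|S|$ for $|z|\le1$. So the harmonic measure of $S$ is at least $c|S|/C$ for $|z|\le1$. Now use Fubini's theorem and apply the two constants theorem in each variable in turn.
\end{proof}

By countable additivity there are $\delta_0>0$, $k_0$ and a set $\mathcal E$ of positive measure such that $|F_k(p)|\le e^{-k(2\sigma d(p)+\delta_0)}$ for $p\in\mathcal E$ and $k\ge k_0$. Let $p_0$ be an admissible density point of $\mathcal E$. Henceforth $r=|x-p_0|$, $\omega=(x-p_0)/r$ and $d=d(p_0)$.

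For $x\in D$, the function $v_p(x)$ extends holomorphically to complex $p$ near $p_0$, with $|v_p|\le Cke^{-\sigma kd+Ck|p-p_0|}$. This is clear for $\star=\ext$. For $\star=\inn$ it follows from $v_p=\frac k{4\pi}\int_{S^2}e^{k\xi\cdot(x-p)}d\xi$. Therefore
\[
|F_k(p)|\le Ck^Ce^{-2\sigma kd+Ck|p-p_0|}.
\]
Apply Lemma \ref{small} on the polydisc of small radius $2\ep_1$ about $p_0$. On the polydisc of radius $\ep_1$ it gives the bound $Ck^Ce^{-k(2\sigma d+\theta_0\delta_0-C\ep_1)}$, with $C$ independent of $\ep_1$. Fixing $\ep_1$ small, we find $\delta>0$ such that, for large real $k$,
\begin{equation}\label{complex}
|F_k(p)|\le e^{-k(2\sigma d+\delta)}\quad\text{on the polydisc of radius $\ep_1$ about $p_0$.}
\end{equation}

\subsection{Multipoles}

For integers $j\ge0$ let
\[
\phi_j(s)=\sqrt{\tfrac2{\pi s}}\,K_{j+\frac12}(s)\ \ (\star=\ext),\qquad
\phi_j(s)=\sqrt{\tfrac\pi{2s}}\,I_{j+\frac12}(s)\ \ (\star=\inn),
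\]
so that $v_{p_0}=k\phi_0(kr)$. Put $j^*=j-\sigma$ and $\rho_j=\phi_{j^*}/\phi_j$, where $\phi_{-1}=\phi_0$. Put $n_j=-j-1$ if $\star=\ext$ and $n_j=j$ if $\star=\inn$; then $n_{j^*}=n_j+1$. For $j^*\ge0$ the recurrence relations \cite[\S10.51]{NIST} read
\begin{equation}\label{rec}
\begin{gathered}
s\phi_j'=n_j\phi_j-\sigma s\phi_{j^*},\qquad s\phi_{j^*}'=-(n_j+2)\phi_{j^*}-\sigma s\phi_j,\\
1/\rho_j=\rho_{j^*}+(2j^*+1)/s .
\end{gathered}
\end{equation}

For $\re s>0$ we have $\phi_j(s)\neq0$ and $|\arg\rho_j(s)|\le|\arg s|$. For $\star=\ext$ this follows by induction from $\rho_0=1$. For $\star=\inn$ it follows from $\rho_j=\sum_i2/(s+z_i^2/s)$, where the $z_i$ are the positive zeros of $J_{j+1/2}$. Taking real parts in the last relation of \eqref{rec}, we obtain
\begin{equation}\label{rho}
|\rho_j(s)|\le C|s|/j,\qquad|\arg s|\le\vartheta',\quad j\ge1.
\end{equation}
For $s>0$ one has $\rho_j\le1$. The same relation then gives, for both probes,
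\begin{equation}\label{philow}
\phi_j(s)\ge\phi_0(s)e^{-j(j+2)/s}.
\end{equation}

Set
\begin{equation}\label{psi}
\psi_j(r,k)=\frac{\phi_j(kr)}{\phi_j(kd)}=\Big(\frac rd\Big)^{n_j}\exp\Big(-\sigma\int_d^rk\rho_j(kt)\,dt\Big).
\end{equation}
Since $\sigma(r-d)\ge0$ on $D$, the bound on $\arg\rho_j$ shows that
\begin{equation}\label{psi1}
|\psi_j|\le1\quad\text{on $D$, if }|\arg k|\le\pi/4 .
\end{equation}

Let $Y_{ji}$, $|i|\le j$, be real orthonormal spherical harmonics of degree $j$, and let $P_j$ be the Legendre polynomial. Recall that $\frac{4\pi}{2j+1}\sum_iY_{ji}(\omega)Y_{ji}(\omega')=P_j(\omega\cdot\omega')$. The function
\[
T_j(k)=\frac1{k^2\log k}\,\frac{4\pi}{2j+1}\sum_iQ_k(\psi_jY_{ji})
\]
is holomorphic for $|k|>1$, $|\arg k|<\vartheta'$.

\begin{lemma}\label{Tsmall}
There is $M$ such that $|T_j(k)|\le e^{-\delta k/2}$ for large $j$ and real $k\ge Mj$.
\end{lemma}

\begin{proof}
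Regard $Y_{ji}$ as a harmonic polynomial. Hobson's formula
\[
Y_{ji}(\nabla)f(r)=r^jY_{ji}(\omega)(r^{-1}\partial_r)^jf
\]
gives $Y_{ji}(\nabla_p)v_p|_{p_0}=\sigma^jk^{j+1}\phi_j(kr)Y_{ji}(\omega)$.

Evaluate the symmetric bilinear form of $Q_k$ at $(v_p,v_{p'})$. On this function of $(p,p')$, both $\Delta_p$ and $\Delta_{p'}$ act as $k^2$. So the operator $\frac{4\pi}{2j+1}\sum_iY_{ji}(\nabla_p)Y_{ji}(\nabla_{p'})$ acts as $k^{2j}P_j(k^{-2}\nabla_p\cdot\nabla_{p'})$, and $2\nabla_p\cdot\nabla_{p'}$ acts as $(\nabla_p+\nabla_{p'})^2-2k^2$. Restricting to $p=p'$, we obtain
\[
k^4\log k\;\phi_j(kd)^2\,T_j(k)=P_j\Big(\frac{\Delta_p}{2k^2}-1\Big)F_k(p_0).
\]
The coefficient of $y^n$ in $P_j(y-1)$ has modulus $2^{-n}\binom jn\binom{j+n}n\le(2j^2)^n/n!^2$. By \eqref{complex} and Cauchy's inequalities, $|\Delta_p^nF_k(p_0)|\le3^n(2n)!\,\ep_1^{-2n}e^{-k(2\sigma d+\delta)}$. Hence the right side is bounded by
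\[
e^{-k(2\sigma d+\delta)}\sum_{n=0}^j\Big(\frac{12j^2}{\ep_1^2k^2}\Big)^n\le2e^{-k(2\sigma d+\delta)}\qquad\text{if }k\ge5j/\ep_1 .
\]
By \eqref{philow}, $|T_j(k)|\le Ce^{-\delta k+2j(j+2)/(kd)}$. It remains to take $M$ large.
\end{proof}

\subsection{Elimination of the linear term}

Let $\ell$ be a large integer, and let $j$ range over $\{\ell,\ell^*\}$. By \eqref{rec},
\begin{equation}\label{ident}
(s\partial_s-2n_\ell)\phi_\ell^2=-2\sigma s\phi_\ell\phi_{\ell^*}=(s\partial_s+2n_\ell+4)\phi_{\ell^*}^2 .
\end{equation}
For a pair $X=(X_\ell,X_{\ell^*})$ of functions of $k$, define
\begin{align*}
\mathcal LX&=\frac{(k\partial_k-2n_\ell)\big(\phi_\ell(kd)^2X_\ell\big)-(k\partial_k+2n_\ell+4)\big(\phi_{\ell^*}(kd)^2X_{\ell^*}\big)}{\phi_\ell(kd)^2}\\
&=k\partial_kX_\ell-\rho_\ell(kd)^2\,k\partial_kX_{\ell^*}-2\sigma kd\,\rho_\ell(kd)(X_\ell-X_{\ell^*}).
\end{align*}
Fix $c_0\le1/3$ so small that the disc $\mathcal D_k=\{k':|k'-k|\le c_0|k|\}$ lies in $|\arg k'|<\vartheta'$ whenever $|\arg k|\le\vartheta$. For such $k$ with $|k|\ge3$ and holomorphic $X$, Cauchy's inequality and \eqref{rho} give
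\begin{equation}\label{cauchy}
|\mathcal LX(k)|\le C\Big(1+\frac{|k|^2}\ell\Big)\max_j\sup_{\mathcal D_k}|X_j| .
\end{equation}

By the definition of $Q_k$,
\begin{gather*}
T_j=\int_D\frac{k^\mu-1}{\log k}\,\psi_j^2\,dx-E_j,\\
E_j=\frac1{k^2\log k}\frac{4\pi}{2j+1}\sum_i\int_DV\psi_jY_{ji}\,R_k(V\psi_jY_{ji})\,dx .
\end{gather*}
We apply $\mathcal L$ and use \eqref{ident} with $s=kr$. In the integral, only the terms in which the derivative falls on $(k^\mu-1)/\log k$ survive. Thus
\begin{equation}\label{b}
b_\ell(k):=\mathcal LT=\int_D\Theta\,\big(1-\rho_\ell(kr)^2\big)\psi_\ell^2\,dx-\mathcal LE,
\end{equation}
where
\[
\Theta=k\partial_k\frac{k^\mu-1}{\log k}=\mu^2\int_0^1tk^{t\mu}\,dt .
\]
For real $k$ this function is nonnegative, whatever the sign of $\mu$. Put
\[
W=(r/d)^{2n_\ell},\qquad N_\ell=\int_D\mu^2W\,dx>0 .
\]

\begin{lemma}\label{upper}
For large $\ell$, $\ |b_\ell(\ell^\lambda)|\le\ell^C\exp\big(-c\ell^{1-a(1-\lambda)}\big)N_\ell$.
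\end{lemma}

\begin{lemma}\label{lower}
For large $\ell$, $\ b_\ell(\ell^\lambda)\ge c(\log\ell)^{-2}N_\ell$.
\end{lemma}

Since $1-a(1-\lambda)>0$ by \eqref{param}, these estimates contradict each other. Theorem \ref{main}(i) is therefore proved once the two lemmas are.

\section{Proof of Lemmas \ref{upper} and \ref{lower}}

We shall use two bounds on $D$, valid for $|k|\ge2$ and $|\arg k|\le\vartheta'$:
\begin{equation}\label{basic}
|V|\le C|\mu|\,|k|^{2+\mu_+}\log|k|,\qquad|\psi_j|^2\le CWe^{C|k|^2|r-d|/\ell}.
\end{equation}
Here $\mu_+=\max(\mu,0)\le2A-2$. The second bound follows from \eqref{rho} and \eqref{psi}.

\subsection{Proof of Lemma \ref{upper}}

On $D$ we have $W\le e^{-c\ell|r-d|}$, so $N_\ell\to0$. For every small $\ep>0$, the function $\mu$ is nonzero on a subset of positive measure of $\{|r-d|<\ep\}$, and $W\ge e^{-C\ep\ell}$ there. Hence
\[
0<\Phi:=-\log N_\ell=o(\ell).
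\]
Also, \eqref{basic} gives $|\psi_j|^2\le CW^{1-C_0|k/\ell|^2}$ for some $C_0$. Fix $0<\ep_0\le1$ with $4C_0\ep_0^2\le1$.

Consider the connected open set
\[
\mathcal U=\{|\arg z|<\pi/4\}\cup\{0<|z|<2\ep_0,\ |\arg z|<\vartheta'\}.
\]
By the last bound and \eqref{psi1}, $|\psi_j|\le C$ when $k/\ell\in\mathcal U$. So \eqref{res} shows that $T_j(\ell z)=O(\ell^C)$, locally uniformly in $\mathcal U$. By Lemma \ref{Tsmall}, $T_j(\ell z)=O(e^{-c\ell})$ on the segment $[2M,3M]$. The two constants theorem then gives a bound $O(e^{-c\ell})$ on each compact subset of $\mathcal U$, with $c$ depending on the subset. By \eqref{cauchy},
\begin{equation}\label{arc}
|b_\ell(k)|\le e^{-c\ell},\qquad|k|=\ep_0\ell,\quad|\arg k|\le\vartheta .
\end{equation}

Next we bound $b_\ell$ in terms of $N_\ell$ on
\[
\Sigma=\{3\le|k|\le\ep_0\ell,\ |\arg k|\le\vartheta\}.
\]
Both terms in \eqref{b} are quadratic in $\mu$. By \eqref{res}, \eqref{cauchy}, \eqref{basic} and H\"older's inequality,
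\begin{equation}\label{rel}
|b_\ell(k)|\le\ell^C\int_D\mu^2W^{1-4C_0|k/\ell|^2}dx\le C\ell^CN_\ell\,e^{4C_0\Phi|k/\ell|^2},\qquad k\in\Sigma .
\end{equation}
Note that $\cos2\vartheta<0$. Put $C_1=4C_0/|\cos2\vartheta|$, and consider the subharmonic function
\[
H(k)=\log\frac{|b_\ell(k)|}{N_\ell}+c_1\ell\,\re\big[(k/\ell)^a\big]+C_1\Phi\,\re\big[(k/\ell)^2\big].
\]
On the two straight sides of $\Sigma$, the second term vanishes and the third cancels the exponential in \eqref{rel}. On $|k|=3$ both of these terms are bounded. On $|k|=\ep_0\ell$, \eqref{arc} and $\Phi=o(\ell)$ give $H\le0$, if $c_1>0$ is fixed small enough.

The maximum principle yields $H\le C\log\ell$ in $\Sigma$. At $k=\ell^\lambda$ the third term is positive, and the lemma follows. \qed

\subsection{An averaged estimate}

For $f\in L^2(\Omega)$ define the seminorm $[f]_j$ by
\[
[f]_j^2=\frac{4\pi}{2j+1}\sum_i\|fY_{ji}\|^2_{\dot H^{-1}(\R^3)}=\iint\frac{P_j(\omega\cdot\omega')}{4\pi|x-x'|}f(x)\overline{f(x')}\,dx\,dx' .
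\]
The average over $i$ gives decay in $j$ without any regularity of $f$. Averaging over a family of special solutions was used for a similar purpose by Haberman and Tataru \cite{HT}.

\begin{lemma}\label{avg}
Let $j\ge2$, and let $f$ vanish outside a measurable set $S\subset\Omega\cap\{r_1\le r\le r_2\}$. Then
\[
[f]_j^2\le C\min\Big\{|S|^{2/3},\ (r_2-r_1)\frac{\log j}j\Big\}\|f\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
The first bound is Schur's test, since $|P_j|\le1$ and $\int_S|x-x'|^{-1}dx'\le C|S|^{2/3}$.

For the second, fix the radii $r,r'$ and put $\bar r=\max(r,r')$. By the Funk--Hecke formula, the kernel defines an operator on $L^2(S^2)$ with eigenvalues
\[
\Lambda_n=\frac12\int_{-1}^1\frac{P_j(t)P_n(t)}{\sqrt{r^2+r'^2-2rr't}}\,dt,\qquad n\ge0.
\]
With $t=\cos\varphi$, the denominator is at least $\bar r\sin\varphi$. If $n\ge j/2$, Bernstein's inequality $|P_n(\cos\varphi)|\le C(1+n\sin\varphi)^{-1/2}$ gives $|\Lambda_n|\le C\log j/(j\bar r)$.

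If $n<j/2$, we use the linearization formula for Legendre polynomials: $P_jP_n$ is a convex combination of the $P_i$ with $j-n\le i\le j+n$. (See \cite[\S\S18.14, 18.18]{NIST} for these two facts.) By the generating function, each $P_i$ contributes a number between $0$ and $1/((2i+1)\bar r)$. So $0\le\Lambda_n\le1/(j\bar r)$.

As $rr'/\bar r$ is bounded, we obtain
\[
[f]_j^2\le C\frac{\log j}j\Big(\int_{r_1}^{r_2}r\|f(p_0+r\,\cdot)\|_{L^2(S^2)}\,dr\Big)^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lower}}

Let $k=\ell^\lambda$, so that $k^2=o(\ell)$, and put
\[
\mathcal N=\int_D\mu^2k^{\mu_+}W\,dx\ge N_\ell .
\]
In the integral defining $\Theta$, keep only $t>1-1/(2\log k)$ if $\mu\ge0$, and only $t<1/\log k$ if $\mu<0$. This gives $\Theta\ge c\mu^2k^{\mu_+}(\log k)^{-2}$. By \eqref{rho} and \eqref{psi}, $\rho_\ell(kr)=o(1)$ and $\psi_\ell^2\ge cW$. So the integral in \eqref{b} is at least $c(\log\ell)^{-2}\mathcal N$.

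It remains to show that $|\mathcal LE|\le\ell^{-c}\mathcal N$. Let $f$ be the function $V\psi_j$ evaluated at any $k'\in\mathcal D_k$. By \eqref{res} and \eqref{cauchy}, it suffices to prove
\begin{equation}\label{want}
k^{-2}[f]_j^2\le\ell^{-c}\mathcal N .
\end{equation}
From \eqref{basic},
\begin{equation}\label{f}
k^{-2}|f|^2\le C(\log\ell)^2\,k^{2+\mu_+}\cdot\mu^2k^{\mu_+}W .
\end{equation}
Fix $\ep>0$ with $(2+\ep)\lambda<1$ and $2A\lambda+\ep<2$, and let $S=\{\mu>\ep\}$. The second bound in Lemma \ref{avg} gives
\[
k^{-2}[f\chi_{D\setminus S}]_j^2\le C(\log\ell)^3\,\ell^{(2+\ep)\lambda-1}\mathcal N .
\]
This proves \eqref{want} if $|S|=0$.

Otherwise, for large $\ell$, choose $r_\ell$ such that $S_1=S\cap\{\sigma(r-r_\ell)<0\}$ has measure $\ell^{-3}$. Set
\[
S_2=S\cap\{0\le\sigma(r-r_\ell)\le\ell^{\ep-1}\},\qquad S_3=S\setminus(S_1\cup S_2).
\]
We apply the first bound of Lemma \ref{avg} on $S_1$ and the second on $S_2$. Since $2+\mu_+\le2A$, \eqref{f} yields
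\[
k^{-2}\big([f\chi_{S_1}]_j^2+[f\chi_{S_2}]_j^2\big)\le C(\log\ell)^3\,\ell^{2A\lambda+\ep-2}\mathcal N .
\]
Finally, $W$ is a decreasing function of $\sigma r$. Integrating over $S_1$ gives $\mathcal N\ge\ep^2\ell^{-3}W(r_\ell)$, while $W\le W(r_\ell)e^{-c\ell^\ep}$ on $S_3$. Therefore
\[
[f\chi_{S_3}]_j^2\le C\|f\chi_{S_3}\|_{L^2}^2\le\ell^Ce^{-c\ell^\ep}\mathcal N .
\]
Adding the four pieces proves \eqref{want}. \qed

\section{Proof of Theorem \ref{sharp}}

For part (i) we build a layer that reflects almost nothing at normal incidence. Fix an integer $N\ge2$ such that $\gamma=1/N$ satisfies $\alpha_0(1+\gamma/2)<1$. For a measurable $\theta:\,]0,d[\,\to[0,1]$ and $k\ge1$, let $u$ solve
\[
u''=q_\theta u,\quad u(0)=1,\quad u(d)=0,\qquad q_\theta=(1-\theta)k^\gamma+\theta k^{2+\gamma},
\]
and put $\mathsf m(\theta,k)=-u'(0)$. The function $u$ is convex and decreasing, so $0\le u\le1$ and $|u'|\le\mathsf m\le Ck^3$.

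\begin{lemma}\label{layer}
There is a $\theta$ with values in $\{0,1\}$ such that $\mathsf m(\theta,k)=k+O(\exp(-k^{1+\gamma/8}))$ as $k\to\infty$.
\end{lemma}

The proof occupies the next three subsections. It starts from the known fact that a string with a power density has a power as its Weyl function, which underlies the extension technique of \cite{CS,KM}. We must correct for the term $(1-\theta)k^\gamma$ and then pass to values in $\{0,1\}$.

\subsection{A power series}

Put $P=1+\gamma/2$. Let $f$ be the positive decaying solution of $f''=c_*Y^\gamma f$ on $[0,\infty[$ with $f(0)=1$. By scaling, we can choose $c_*>0$ so that $f'(0)=-1$. The function $\mathcal M=-f'/f$ satisfies
\[
\mathcal M(Y)=\min_{\varphi(0)=1}\int_0^\infty\big(\varphi'^2+c_*(Y+t)^\gamma\varphi^2\big)dt .
\]
Hence $\max(1,\sqrt{c_*Y^\gamma})\le\mathcal M\le C(1+Y)$ and $f\le e^{-cY^P}$.

Define $\K g(Y)=f(Y)^{-2}\int_Y^\infty f^2g$. Then $(2\mathcal M-\partial_Y)\K g=g$ and $\K1\le1$. For nonnegative nondecreasing $g_1,g_2$, Chebyshev's integral inequality and Fubini's theorem give
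\begin{equation}\label{cheb}
\K(\K g_1\cdot\K g_2)\le\K\K(g_1g_2)\le\K(Yg_1g_2).
\end{equation}
The moments $m_j=\int_0^\infty f^2Y^{j\gamma}$, $j\ge-1$, satisfy $m_j\le(j+2)m_{j-1}$. Indeed $Y^\gamma\le1+Y$, and $\K1\le1$ gives $\int f^2Y^{t+1}\le(t+1)\int f^2Y^t$ for $t>-1$.

Let $J=2N-1$, so that $J\gamma=2-\gamma$. We seek series $G=\sum G_j\xi^j$, $B=\sum B_j\xi^j$ and $H=\sum H_j\xi^j$ in $\xi=y^\gamma$ such that
\begin{equation}\label{series}
\partial_y^2B=y^{-\gamma}GB,\qquad B=1+O(\xi^J),\qquad H=B^{-4}-c_*\xi .
\end{equation}
The first equation means
\begin{equation}\label{Brec}
(j\gamma+2-\gamma)(j\gamma+1-\gamma)B_{j+J}=\sum_{i\le j}G_iB_{j-i}.
\end{equation}
So $H_j$ depends only on the $G_i$ with $i\le j-J$. We can therefore define numbers $G_j$ and functions $z_j(Y)$ recursively by
\begin{equation}\label{zrec}
z_j=\K\Big(G_jY^{(j-1)\gamma}+H_jY^{j\gamma}-\sum_{i+i'=j-J}z_iz_{i'}\Big),\qquad z_j(0)=0 .
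\end{equation}

Write $\bar Y=\max(1,Y)$. We claim that, for a suitable constant $C_2$,
\begin{equation}\label{major}
|G_j|\le a_j,\quad|z_j|\le a_j\K\bar Y^{j\gamma},\quad\text{where }
a_j=C_2\Big((j+1)|H_j|+\sum_{i+i'=j-J}a_ia_{i'}\Big).
\end{equation}
Assume this for smaller indices. As $(j-J)\gamma+1\le(j-1)\gamma$, \eqref{cheb} gives $\K|z_iz_{i'}|\le a_ia_{i'}\K\bar Y^{(j-1)\gamma}$ for $i+i'=j-J$. At $Y=0$ this is at most $Ca_ia_{i'}m_{j-1}$. Dividing the equation $z_j(0)=0$ by $m_{j-1}$ gives the bound on $G_j$. The bound on $z_j$ follows, because $\K Y^{(j-1)\gamma}\le C\K\bar Y^{j\gamma}$ for all $j\ge0$.

To prove convergence, put $\mathbf a=\sum a_j\xi^j$ and, for $0<\varrho\le1$, use the algebra norms
\[
\|g\|=\sum|g_j|\varrho^j,\qquad\|g\|_1=\sum(j+1)|g_j|\varrho^j,
\]
truncated at a given order. Let $L=C_2(17+2c_*)$. Suppose that $\|\mathbf a\|\le L$ and $\|B-1\|_1\le\frac12$ up to some order; this is true at order $0$. If $\varrho$ is small, then at the next order \eqref{Brec} gives $\|B-1\|_1\le C\varrho^JL\le\frac12$. Hence $\|H\|_1\le16+2c_*$, and
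\[
\|\mathbf a\|\le C_2(16+2c_*+\varrho^JL^2)\le L .
\]
The choice of $\varrho$ does not depend on the order. So the series converge for $|\xi|\le\varrho$, and $a_j\le L\varrho^{-j}$.

For small $y\ge0$ we now define
\[
x=\int_0^yB^{-2}\,dy,\qquad\theta_*(x)=c_*y^\gamma B^4\in[0,1].
\]

\subsection{An approximate solution}

For large $k$ put $\ep=k^{-\gamma}$, $Y_1=k^{1-\gamma/4}$ and $j_1=\lfloor Y_1^P\rfloor$. Let $x_1(k)$ be the value of $x$ at $y=Y_1/k$. It decreases to $0$ as $k\to\infty$.

For $j\le j_1$, the function $f\bar Y^{j\gamma}$ is decreasing on $Y\ge CY_1$, since $Y\mathcal M\ge\sqrt{c_*}\,Y^P$. Together with $\int_Y^\infty f\le f(Y)$, this gives $\K\bar Y^{j\gamma}\le(CY_1)^{j\gamma}$ on $[0,Y_1]$. As $Y_1/k\to0$, \eqref{major} yields $\ep^j|z_j|\le Le^{-2j}$ there, for $j\le j_1$. Likewise, for $j>j_1$,
\[
\ep^j\big(|G_j|Y^{(j-1)\gamma}+|H_j|Y^{j\gamma}\big)\le Ce^{-2j}\quad\text{on }[0,Y_1].
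\]
Set
\[
z=\ep^J\sum_{j\le j_1}\ep^jz_j=O(k^{\gamma-2}),\qquad U=f\exp\Big(-\int_0^Yz\Big).
\]
Then $U(0)=1$ and $U'(0)=-1$. By \eqref{zrec} and the preceding bounds, on $]0,Y_1]$,
\begin{align*}
U''/U&=c_*Y^\gamma+2\mathcal Mz-z'+z^2\\
&=c_*Y^\gamma+k^{\gamma-2}\big(Y^{-\gamma}G(\ep Y^\gamma)+H(\ep Y^\gamma)\big)+O(e^{-j_1}).
\end{align*}

Let $u_1(x)=U(ky)/B$. The Liouville identity $\partial_y^2(Bu_1)=(\partial_y^2B)u_1+B^{-3}\partial_x^2u_1$ and \eqref{series} give
\[
u_1''=\big(q_{\theta_*}+O(k^2e^{-j_1})\big)u_1\ \text{ on }]0,x_1(k)[,\qquad u_1(0)=1,\quad u_1'(0)=-k .
\]
Moreover $|u_1|\le C$, and $|u_1|+|u_1'|\le k^Ce^{-cY_1^P}$ at $x_1(k)$.

Let $\theta$ be any profile equal to $\theta_*$ on $]0,x_1(k)[$. Integrate $(u_1u'-uu_1')'$ over this interval, and note that $(1-\gamma/4)P>1+\gamma/8$. We find $k_0$, independent of $\theta$, such that
\begin{equation}\label{approx}
|\mathsf m(\theta,k)-k|\le\exp(-k^{1+\gamma/8})\quad\text{if $k\ge k_0$ and $\theta=\theta_*$ on $]0,x_1(k)[$.}
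\end{equation}

\subsection{End of the proof of Lemma \ref{layer}}

Put $s_i=x_1(k_0+i)$ for $i\ge0$. Let $\theta^{0}$ equal $\theta_*$ on $]0,s_0[$ and $1$ elsewhere. By the Arzel\`a--Ascoli theorem, $\mathsf m(\theta,k)$ is continuous for weak-$*$ convergence of $\theta$, uniformly for $k$ in a compact set. Characteristic functions are weak-$*$ dense among the functions with values in $[0,1]$. So we can obtain $\theta^{i+1}$ from $\theta^i$ by replacing it on $]s_{i+1},s_i[$ with a characteristic function, in such a way that
\[
|\mathsf m(\theta^{i+1},k)-\mathsf m(\theta^i,k)|\le2^{-i}\exp(-k^{1+\gamma/8}),\qquad k_0\le k\le k_0+i+1 .
\]
The $\theta^i$ converge a.e. to a function $\theta$ with values in $\{0,1\}$. If $k_0+i\le k\le k_0+i+1$, then \eqref{approx} applies to $\theta^i$. Summing the later increments gives $|\mathsf m(\theta,k)-k|\le3\exp(-k^{1+\gamma/8})$. \qed

\subsection{Proof of Theorem \ref{sharp}(i)}

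With $\theta$ from Lemma \ref{layer}, set $\alpha=\alpha_0\big(\gamma/2+\theta(d-r)\big)$ in $D$. Then $\tau^\alpha=q_\theta(d-r)$ in $D$. Since $\alpha\le\frac54\alpha_0$, condition (H) holds.

The equation $\Delta\tilde w=q\tilde w$ has a radial solution which is a multiple of $u(d-r)/r$ in $D$ and, for $r>d$, equals
\[
\tilde w=\frac1{2r}\Big(e^{kr}+\frac{k-\mathsf m}{k+\mathsf m}e^{k(2d-r)}\Big)=v_p+\varphi,\qquad\varphi=\kappa\frac{e^{-kr}}r .
\]
By Lemma \ref{layer}, $\kappa\to\frac12$. Let $\Lambda$ be the Dirichlet-to-Neumann map of $\Delta-q$. It is symmetric, and $v_p=\tilde w-\varphi$ on $\partial\Omega$. So \eqref{green} gives
\[
F_k(p)=\int_{\partial\Omega}(v_p\partial_\nu\varphi-\varphi\partial_\nu v_p)\,dS+\int_{\partial\Omega}(\Lambda\varphi-\partial_\nu\varphi)\varphi\,dS .
\]
The first integral equals $-4\pi k\kappa$, and the second is $O(k^Ce^{-2kd})$. Thus $F_k(p)\sim-2\pi k$. Since $I_\inn=c_\inn^2F_k(p)$ and $k^{-1}\log c_\inn\to-R_1$, the assertion follows. \qed

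\subsection{Proof of Theorem \ref{sharp}(ii)}

Take a closed ball in $\Omega$ with center $x_0$, and positive numbers $r_i$ increasing to its radius. Let $\zeta_i\in C_0^\infty(]r_i,r_{i+1}[)$ be nonnegative and nonzero. We take
\[
h=\sum_{i\ge1}(-1)^i\ep_i\zeta_i(|x-x_0|),
\]
with small $\ep_i>0$ chosen inductively. Exhaust $\R^3\setminus\overline\Omega$ (for $\star=\ext$) and $\R^3$ (for $\star=\inn$) by increasing compact sets $\mathcal P_{\star,i}$.

For the $i$-th partial sum, the extremal distance $d(p)$ is attained only on the last shell. By Subsection 2.2 there is $k_i>i$ such that $(-1)^iF_{k_i}(p)>0$ on $\mathcal P_{\star,i}$, for both probes. Since $F_{k_i}$ depends continuously on $h\in L^\infty$, this inequality persists if the later coefficients are small enough. We may also take them so small that $h$ is smooth. \qed

\section{Some additional remarks}

(1) The exceptional set in Theorem \ref{main}(i) is determined by \eqref{goal}, which does not involve $m$, $T_0$ or the radii. Since $\dist(K_\star,D)$ is continuous in $p$, any dense set of non-exceptional centers gives the same enclosure of $D$ as all admissible centers together.

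(2) We have not decided whether (H) can be dropped from Theorem \ref{main}(i). The remaining case is $\alpha_0<\frac12$ with a discontinuity at which values below $\alpha_0$ meet values that approach or exceed $2\alpha_0$. Our proof stops there for the following reason. Analytic continuation reaches $k=\ell^\lambda$ only for $\lambda>1-1/A$, while the estimate on $S_1\cup S_2$ needs $\lambda<1/A$. These conditions are compatible exactly when $A<2$.

\begin{thebibliography}{99}

\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations {\bf 32} (2007).

\bibitem{HT} B. Haberman and D. Tataru, Uniqueness in Calder\'on's problem with Lipschitz conductivities, Duke Math. J. {\bf 162} (2013).

\bibitem{HJK1} J. Hong, B. Jin and Y. Kian, Identification of a spatially-dependent variable order in one-dimensional subdiffusion, SIAM J. Math. Anal. (2025).

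\bibitem{HJK2} J. Hong, B. Jin and Y. Kian, Unique and stable recovery of space-variable order in multidimensional subdiffusion (2026).

\bibitem{HJK3} J. Hong, B. Jin and Y. Kian, Unique determination of variable order in subdiffusion from a single measurement, arXiv:2602.23037.

\bibitem{I} M. Ikehata, Reconstruction of the support function for inclusion from boundary measurements, J. Inverse Ill-Posed Probl. {\bf 8} (2000).

\bibitem{IK} M. Ikehata and Y. Kian, The enclosure method for the detection of variable order in fractional diffusion equations, Inverse Probl. Imaging {\bf 17} (2023); arXiv:2202.02726.

\bibitem{KSY} Y. Kian, E. Soccorsi and M. Yamamoto, On time-fractional diffusion equations with space-dependent variable order, Ann. Henri Poincar\'e {\bf 19} (2018).

\bibitem{KM} M. Kwa\'snicki and J. Mucha, Extension technique for complete Bernstein functions of the Laplace operator, J. Evol. Equ. {\bf 18} (2018).

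\bibitem{NIST} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.

\bibitem{Ra} T. Ransford, Potential Theory in the Complex Plane, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
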